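\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\w}{\omega}
\newcommand{\Ot}{\tilde{O}}
\newcommand{\rd}[1]{\lceil #1\rceil_q}
\newcommand{\ALG}{\mbox{\bf rounded-squaring}}

\title{Computing the diameter by rounded repeated squaring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short and elementary proof of a theorem of Yuster: in an $n$-vertex
directed graph with weights in $\{-M,\ldots,M\}$ and no negative cycle, the
pairs at distance at most a given $d$, and hence the diameter, can be found in
$\Ot(M^{\w/(\w+1)}n^{(\w^2+3)/(\w+1)})$ time. Here $\w$ is the matrix
multiplication exponent.

Our algorithm squares the weight matrix $O(\log^2 n)$ times in the $(\min,+)$
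sense, each time first rounding the entries up into a constant number of
intervals of length $O(M)$. It is deterministic and takes $\Ot(Mn^\w)$ time.
This matches the stronger bound that Cygan, Gabow and Sankowski obtained with a
randomized algorithm based on Storjohann's determinant algorithm and the
Baur--Strassen theorem. Our only tool is the textbook reduction of a
$(\min,+)$ product with small entries to an integer matrix product.
\end{abstract}

\section{Introduction}\label{s:intro}

The {\em diameter} of a weighted directed graph is the maximum of the distances
$\delta(u,v)$ over all ordered pairs of vertices. One can find it by solving
{\em All-Pairs Shortest Paths} (APSP). For integer weights in
$\{-M,\ldots,M\}$, Zwick's algorithm \cite{Zw02} does so in
$\Ot(M^{1/(4-\w)}n^{2+1/(4-\w)})$ time\footnote{As in \cite{Yu10}, $\Ot$ hides
factors of $n^{o(1)}$. Arithmetic on integers of $O(\log(nM))$ bits has unit
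cost.}; see \cite{AlVa26} for recent progress on APSP. But it is enough to
solve {\em Threshold APSP}, which asks only for the pairs with
$\delta(u,v)\le d$, and to search over $d$.

Yuster \cite{Yu10} solved Threshold APSP, with high probability, in
$\Ot(M^{\w/(\w+1)}n^{(\w^2+3)/(\w+1)})$ time. He treats paths with many edges
by sampling, reweighting and single-source computations. For the other paths he
strengthens the partial distance matrices of \cite{YuZw05}, derives an additive
approximation from them, and then resolves the pairs that are near the
threshold. For positive weights he gave a separate deterministic $\Ot(Mn^\w)$
algorithm.

Cygan, Gabow and Sankowski \cite{CGS15} later computed the diameter in
$\Ot(Mn^\w)$ time, with high probability, with negative weights allowed. Their
reduction is short, but it rests on Storjohann's algorithm for determinants of
polynomial matrices \cite{St03}, to which they apply the Baur--Strassen theorem
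\cite{BaSt83} and the Schwartz--Zippel lemma. They also record, as folklore,
that the same bound can be reached by combining the ideas of Shoshan and Zwick
\cite{ShZw99} with random sampling.

We show that repeated squaring suffices. We use no sampling, no distance oracle,
no reweighting and no determinants, and the signs of the weights play no role
in the argument.

\begin{theorem}\label{t:main}
There is a deterministic algorithm that, given an integer $d$ and an $n$-vertex
directed graph with weights in $\{-M,\ldots,M\}$ and no negative cycle, finds
all ordered pairs $(u,v)$ with $\delta(u,v)\le d$ in
$\Ot(\min\{Mn^\w,n^3\})$ time. The diameter can be computed within the same
bound.
\end{theorem}

The minimum of two numbers is at most any weighted geometric mean of them, so
$$
\min\{Mn^\w,n^3\}\;\le\;(Mn^\w)^{\frac{\w}{\w+1}}(n^3)^{\frac{1}{\w+1}}
\;=\;M^{\frac{\w}{\w+1}}n^{\frac{\w^2+3}{\w+1}}\;.
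$$
Thus Theorem \ref{t:main} contains the main result of \cite{Yu10}
(Theorem 1.1 there) for every $M$ and $d$, and also its result for positive
weights (Theorem 1.2 there). The bound $\Ot(Mn^\w)$ is not new, and our
contribution is the proof. We are not aware, however, of an earlier
deterministic algorithm with this bound when weights may be negative.

The idea is to follow the accumulated weight along a walk of total weight $d$.
At scale $q$, mark the two ends of the walk and the positions where the
accumulated weight, taken modulo $q$, is less than $M$. A subwalk between two
marks has weight within $M$ of $0$ or of $d$, modulo $q$. A single edge cannot
jump over $M$ consecutive values, so between consecutive marks of scale $2q$
the accumulated weight varies by only $O(q)$. Inside such a stretch, then, the
subwalks between marks of scale $q$ have only $O(M)$ possible weights, and
these are known in advance. Repeated squaring restricted to these weights is
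cheap, and it takes us from scale $q$ to scale $2q$.

The ingredients have precedents. Keeping only a few windows of $O(M)$ values at
each scale is the approach of \cite{ShZw99} for undirected graphs and of
\cite[Section 5]{Yu10} for positive weights. Rounding between squarings is
familiar from approximate APSP \cite{Zw02}. Watching a walk only at levels
divisible by $2^k$, for increasing $k$, is the idea of the logarithmic
reduction algorithm of Latouche and Ramaswami \cite{LaRa93} for
quasi-birth-death processes. Finally, for weights $\pm1$, the related problems
of finding walks of weight exactly $0$ and of Dyck reachability with one kind
of parenthesis have $\Ot(n^\w)$ algorithms; see Bradford \cite{Br18} and, for
the latter, Mathiasen and Pavlogiannis \cite{MaPa21}.

Section \ref{s:prelim} recalls distance products, and Section \ref{s:round}
defines the rounding. Theorem \ref{t:main} is proved in Section \ref{s:main}.
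Section \ref{s:conc} notes an extension.

\section{Preliminaries}\label{s:prelim}

All matrices are $n\times n$, with entries in $\mathbb{Z}\cup\{+\infty\}$, and
minima of matrices are taken entrywise. The {\em weight matrix} $W$ of the
graph has zeros on its diagonal. For $u\ne v$, the entry $W[u,v]$ is the weight
of the edge $(u,v)$, or $+\infty$ if there is no such edge. The residue
$x \bmod q$ lies in $\{0,\ldots,q-1\}$, also when $x$ is negative.

If $Mn^\w>n^3$, the $O(n^3)$ Floyd--Warshall algorithm proves
Theorem \ref{t:main}. We therefore assume $1\le M\le n^{3-\w}$ and aim for
$\Ot(Mn^\w)$ time. Finite distances lie in $[-nM,nM]$, so we may also assume
$|d|\le nM$.

\begin{definition}[Distance product]
The matrix $A\star B$ is given by
$(A\star B)[u,v]=\min_z\,(A[u,z]+B[z,v])$.
\end{definition}

\begin{lemma}[Yuval \cite{Yu76}; Alon, Galil and Margalit \cite{AGM97}]
\label{l:dp}
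If the finite entries of $A$ lie in an interval of length $2M$, and those of
$B$ lie in a possibly different interval of length $2M$, then $A\star B$ can be
computed deterministically in $\Ot(Mn^\w)$ time.
\end{lemma}

\begin{proof}
Subtracting a constant from each matrix, assume that both intervals are
$[0,2M]$. Replace each finite entry $x$ by $(n+1)^x$ and each $+\infty$ by $0$,
and multiply the resulting matrices of $O(M\log n)$-bit integers. In base
$n+1$, digit $t$ of entry $[u,v]$ of the product counts the indices $z$ with
$A[u,z]+B[z,v]=t$. So $(A\star B)[u,v]$ is the position of the lowest nonzero
digit, or $+\infty$ if there is none.
\end{proof}

\section{Rounded matrices}\label{s:round}

\begin{definition}[Rounding at scale $q$]
For an integer $q\ge M$, let $S_q$ be the set of integers $x$ such that
$|x|\le 3q$ and at least one of $x$ and $x-d$ is within $M$ of a multiple
of $q$. The matrix $\rd{D}$ is obtained from $D$ by rounding every entry up to
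the nearest element of $S_q\cup\{+\infty\}$.
\end{definition}

Rounding never decreases an entry, and it preserves upper bounds that belong
to $S_q$:
\begin{equation}\label{e:round}
\text{if } D[u,v]\le x \text{ and } x\in S_q, \text{ then } \rd{D}[u,v]\le x\;.
\end{equation}

\begin{lemma}\label{l:square}
Given $D$, the matrix $\rd{D}\star\rd{D}$ can be computed in $\Ot(Mn^\w)$ time.
\end{lemma}

\begin{proof}
The set $S_q$ consists of the integers of $[-3q,3q]$ that lie in an interval
$[c-M,c+M]$ with $|c|\le4q$ and $c\equiv0$ or $c\equiv d \pmod q$. There are at
most $18$ such centers $c$, so each entry can be rounded in constant time. Let
$D_c$ keep the entries of $\rd{D}$ that lie in $[c-M,c+M]$ and have $+\infty$
elsewhere. Then $\rd{D}\star\rd{D}=\min_{c,c'}D_c\star D_{c'}$, and
Lemma \ref{l:dp} applies to each of these $O(1)$ products.
\end{proof}

\section{Proof of Theorem \ref{t:main}}\label{s:main}

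The whole algorithm appears in Figure \ref{f:alg}. We call an iteration of its
outer loop {\em phase $q$}.

\begin{figure}[ht]
\begin{center}
\fbox{\begin{minipage}{3.6in}
\begin{tabbing}
\qquad\=\qquad\=\kill
{\tt algorithm} \ALG$(W,d)$\\[5pt]
$D\gets W$ ; $r\gets\lceil\log_2(3n)\rceil$\\[3pt]
{\tt for} $q=M,\,2M,\,4M,\,\ldots,\,2^rM$\\[3pt]
\>{\tt repeat} $r$ {\tt times}\\[3pt]
\>\>$D\gets\min\{\,D,\;\rd{D}\star\rd{D}\,\}$\\[3pt]
{\tt return} $\{(u,v): D[u,v]\le d\}$
\end{tabbing}
\end{minipage}}
\end{center}
\vspace*{-0.3cm}
\caption{\label{f:alg}Finding all pairs at distance at most $d$.}
\end{figure}

Initially $D[u,v]\ge\delta(u,v)$ for all $u,v$. Rounding up preserves this, and
so do distance products, by the triangle inequality. Hence every returned pair
has distance at most $d$. For the converse, fix $u,v$ with $\delta(u,v)\le d$.
We must show that $D[u,v]\le d$ at the end.

\subsection{Marking a walk of weight $d$}

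Take a shortest path from $u$ to $v$ with fewer than $n$ edges. Its weight
falls short of $d$ by at most $2nM$. Append $2n$ idle steps at $v$, and give
them weights in $\{0,\ldots,M\}$ that bring the total to exactly $d$. (This is
done only in the analysis.) Let $u=v_0,v_1,\ldots,v_L=v$ be the resulting walk,
and let $s_i$ be the weight of its first $i$ steps. Then $L\le 3n\le 2^r$,
$s_0=0$ and $s_L=d$. Since $W[v,v]=0$, all $0\le i<L$ satisfy
\begin{equation}\label{e:walk}
|s_{i+1}-s_i|\le M \qquad\text{and}\qquad W[v_i,v_{i+1}]\le s_{i+1}-s_i\;.
\end{equation}

For $q\ge M$, the set of {\em marks} of scale $q$ is
$$
B_q=\{\,i : (s_i \bmod q)<M\,\}\cup\{L\}\;.
$$
Note that $B_M=\{0,\ldots,L\}$ and that
$\{0,L\}\subseteq B_{2q}\subseteq B_q$. Call a pair of indices $a<b$
{\em $q$-narrow} if any two of $s_a,s_{a+1},\ldots,s_b$ differ by at most $3q$.

\begin{lemma}\label{l:narrow}
Any two consecutive elements $a<b$ of $B_{2q}$ form a $q$-narrow pair.
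\end{lemma}

\begin{proof}
This is clear if $b=a+1$. Otherwise, the values $s_{a+1},\ldots,s_{b-1}$ avoid
all the blocks $\{2kq,\ldots,2kq+M-1\}$, $k\in\mathbb{Z}$. A step of size at
most $M$ cannot jump over a block. So these values lie in a single gap between
blocks, and they differ by less than $2q-M$. As $s_a$ and $s_b$ are within $M$
of $s_{a+1}$ and $s_{b-1}$ respectively, any two of $s_a,\ldots,s_b$ differ by
less than $2q+M\le3q$.
\end{proof}

\subsection{Joining the marks}

Call a pair of indices $i<j$ {\em settled} if $D[v_i,v_j]\le s_j-s_i$. The
entries of $D$ never increase, so a settled pair stays settled.

\begin{lemma}\label{l:settle}
At the end of phase $q$, every $q$-narrow pair $a<b$ of elements of $B_q$ is
settled.
\end{lemma}

\begin{proof}
We use induction on the phases. When phase $q$ begins, every pair of
consecutive elements of $B_q$ is settled. For $q=M$ this is (\ref{e:walk}). For
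$q>M$, such a pair lies in $B_{q/2}$ and is $(q/2)$-narrow by
Lemma \ref{l:narrow}, so it was settled by the end of the previous phase.

Let $X=B_q\cap[a,b]$. We claim that $s_j-s_i\in S_q$ for all $i<j$ in $X$.
Narrowness gives $|s_j-s_i|\le3q$. Since $i\ne L$, we have $(s_i\bmod q)<M$. If
$j\ne L$, then also $(s_j\bmod q)<M$, so $s_j-s_i$ is within $M$ of a multiple
of $q$. If $j=L$, then $(s_j-s_i)-d=-s_i$ is within $M$ of a multiple of $q$.
This proves the claim.

Now let $i<j<k$ be in $X$, and suppose that $(i,j)$ and $(j,k)$ are settled. By
the claim and (\ref{e:round}),
$$
\rd{D}[v_i,v_j]+\rd{D}[v_j,v_k]\;\le\;(s_j-s_i)+(s_k-s_j)\;=\;s_k-s_i\;,
$$
so the next squaring settles $(i,k)$. Thus, after $t$ squarings of phase $q$,
any two elements that are at most $2^t$ places apart in the sorted order of $X$
form a settled pair. Since $|X|-1\le L\le2^r$, the pair $(a,b)$ is settled
after $r$ squarings.
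\end{proof}

In the last phase $q=2^rM\ge LM$, so the pair $(0,L)$ is $q$-narrow. By
Lemma \ref{l:settle} it ends up settled. That is, $D[u,v]\le s_L-s_0=d$, and
the algorithm is correct.

\subsection{Running time}

The algorithm performs $r(r+1)=O(\log^2n)$ squarings, so by
Lemma \ref{l:square} it takes $\Ot(Mn^\w)$ time. To compute the diameter, first
run it with $d=nM$. If some pair is missing, the diameter is infinite.
Otherwise the diameter is the least $d\in\{0,\ldots,nM\}$ for which no pair is
missing, and binary search finds it with $O(\log(nM))=O(\log n)$ further runs.
This proves Theorem \ref{t:main}. \qed

\section{Concluding remarks}\label{s:conc}

The same proof allows each target $v$ to have its own threshold $d_v$. Write
$S_q(d)$ for $S_q$, and note that $S_q(0)\subseteq S_q(d)$. In each product,
round the left factor into $S_q(0)$, and round column $v$ of the right factor
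into $S_q(d_v)$. The proof of Lemma \ref{l:settle} still applies, because a
value outside $S_q(0)$ is needed only for the pair $(j,k)$ with $k=L$. So does
that of Lemma \ref{l:square}, because in Lemma \ref{l:dp} each column of $B$
may be shifted separately. We can therefore run $n$ binary searches at once and
obtain $\max_u\delta(u,v)$ for every $v$. Applied to the reversed graph, this
gives all eccentricities, and with them the radius, deterministically in
$\Ot(Mn^\w)$ time.

\end{document}
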